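\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\subword}{\sqsubseteq}
\newcommand{\ssubword}{\sqsubset}
\newcommand{\ssupword}{\sqsupset}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\FO}{\mathsf{FO}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The two-variable logic of subwords is elementary]{A short proof that the two-variable logic of subwords has elementary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karandikar and Schnoebelen proved that a two-variable first-order formula over the subword ordering has a piecewise-testable normal form of doubly exponential height, and that this normal form can be computed in triply exponential time.

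We give a short, self-contained proof. It rests on one back-and-forth property of Simon's congruence, obtained by deleting or repeating the letters of a word that create no new short subword.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Two words are $\sim_n$-equivalent when no scattered subword of length at most $n$ tells them apart. The unions of $\sim_n$-classes are Simon's \emph{$n$-piecewise-testable} ($n$-PT) languages~\cite{Sim75}, and the \emph{height} $h(L)$ is the least $n$ for which $L$ is $n$-PT.

Heights govern the complexity of $\FO^2(A^*,\subword)$, the two-variable logic of words under the subword ordering, with all words as constants. The main theorem of Karandikar and Schnoebelen~\cite[Theorem~7.5]{KS19} says that a formula $\phi$ of this logic defines a relation of height $2^{2^{O(|\phi|)}}$, and that automata for its normal form can be computed in $3\text{-}\mathsf{EXPTIME}$. This article gives a simpler proof of that theorem.

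\subsubsection*{Related work}
The logic was shown decidable in~\cite{KS15}. The elementary bound in~\cite{KS19} comes from separate polynomial bounds on the heights of upward closures, of downward closures, and of the set $I(L)$ of words incomparable with some word of $L$. All three use a small-subword theorem. Downward closures further require a normalisation of products of letters and starred alphabets, and a theorem of Kl\'\i ma and Pol\'ak~\cite{KP13}. The bound for $I(L)$ requires a study of the words of each length in a $\sim_n$-class, based on Simon's structural results. The algorithm also relies on a bound for the index of $\sim_n$~\cite{KKS15}.

Kuske and Schwarz~\cite{KuS20} added threshold counting quantifiers and lowered the complexity of the decision problem to $2\text{-}\mathsf{EXPSPACE}$. They generalise the quantifier elimination of~\cite{KS19} and then bound the range of quantifiers, following Ferrante and Rackoff~\cite{FR79}.

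\subsubsection*{Our contribution}
We replace the three analyses with one \emph{transfer theorem}, whose proof takes less than a page. Call a position in a word \emph{idle} if it adds no subword of length at most $n$ to the prefix before it. Only polynomially many positions are not idle, and idle letters can be deleted or repeated at will. Moreover, a word determines its own idle positions. This last fact settles incomparability in one paragraph, with no structure theory for $\sim_n$, and this is the main new step. The theorem of~\cite{KS19} follows by induction on formulae, and so does the $2\text{-}\mathsf{EXPSPACE}$ bound for the logic without counting.

Several ingredients are borrowed, though we prove everything we use. The count in Lemma~\ref{lem-count}, its proof, and the deletion of idle letters are from Masopust and Thomazo~\cite{MT15}. (The count is mentioned in a footnote of~\cite{KS19} but is not used there.) From~\cite{KS19} we take the normal form, the covering of a word by a product of letters and starred alphabets, and the use of words of equal length as witnesses of incomparability. The shrinking sets of states in Section~\ref{sec-transfer} are the short-witness argument of Bachmeier, Luttenberger and Schlund~\cite{BLS15}, see also~\cite{Zet16}. Evaluating formulae by bounded search is the method of~\cite{FR79,KuS20}.

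\subsubsection*{Outline of the article}
Section~\ref{sec-basics} fixes notation and Section~\ref{sec-idle} introduces idle positions. Section~\ref{sec-transfer} proves the transfer theorem, which Section~\ref{sec-logic} applies to the logic.

\section{Basic notions}
\label{sec-basics}

As in~\cite{KS19}, the alphabet $A$ is fixed. It has $k\geq 1$ letters, and $\alpha(u)$ is the set of those that occur in the word $u$.

\subsection{Subwords and types}
We write $u\subword v$, and call $u$ a \emph{subword} of $v$, if $u$ is obtained by deleting zero or more letters from $v$. We write $u\ssubword v$ if also $u\neq v$, and $u\perp v$ if neither word is a subword of the other. The set of all subwords of words in $L$ is $\down L$.

Each pair $(u,v)$ belongs to exactly one of the four relations $\ssubword$, $=$, $\ssupword$, $\perp$. This relation is its \emph{type}, denoted $\tau(u,v)$.

\subsection{Simon's congruence}
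Let $u\sim_n v$ mean that $u$ and $v$ have the same subwords of length at most $n$, and let $[u]_n$ be the class of $u$. The equivalence $\sim_n$ gets finer as $n$ grows. It is a congruence, since a subword of a product is a product of subwords of the factors. Its classes are therefore the states of a deterministic automaton (DFA) $\mathcal A_n$, with initial state $[\epsilon]_n$ and transitions $[u]_n\xrightarrow{a}[ua]_n$.

\begin{lemma}
\label{lem-short}
Let $u\sim_n u'$.
\begin{enumerate}
\item If $|u|<n$ then $u=u'$.
\item If $|v|<n$ then $\tau(v,u)=\tau(v,u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The word $u'$ contains $u$ and has no subword of length $|u|+1$. (2) By (1) we may assume $|u|,|u'|\geq n$. Then neither word is a subword of $v$, while $v\subword u$ iff $v\subword u'$.
\end{proof}

\subsection{Normal forms for relations}
A binary relation on words is \emph{$n$-PT} if it is a union of products $[u]_n\times[v]_n$. A \emph{normal form} for a relation $R$ is an expression
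\[
R=({\ssubword}\cap R_{\ssubword})\cup({=}\cap R_{=})\cup({\ssupword}\cap R_{\ssupword})\cup({\perp}\cap R_{\perp})
\]
in which the four relations $R_\xi$ are $n$-PT for some $n$. If it has one, $R$ is \emph{subword-piecewise-testable}, and the least possible $n$ is its height $h(R)$.

Write $(u,v)\approx_n(u',v')$ when $u\sim_n u'$, $v\sim_n v'$ and $\tau(u,v)=\tau(u',v')$. If $R$ is closed under $\approx_n$ then $h(R)\leq n$, since a normal form is given by
\begin{equation}
\label{eq-nf}
R_\xi=\bigcup\bigl\{[u]_n\times[v]_n \bigm| (u,v)\in R,\ \tau(u,v)=\xi\bigr\}.
\end{equation}

\section{Idle positions and skeletons}
\label{sec-idle}

All our bounds are expressed with the polynomial
\[
g(n)=\binom{n+k}{k},\qquad\text{which satisfies } n<g(n)\leq(n+1)^k .
\]

\begin{lemma}[Masopust and Thomazo~\cite{MT15}]
\label{lem-count}
If $|\alpha(u)|=j$ then the prefixes of $u$ lie in at most $\binom{n+j}{j}$ classes of $\sim_n$.
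\end{lemma}
\begin{proof}
By induction on $n+j$. There is only one class if $n=0$ or $j=0$. Otherwise write $u=pas$, where $pa$ is the shortest prefix containing all $j$ letters. Since $|\alpha(p)|=j-1$, the prefixes of $p$ lie in at most $\binom{n+j-1}{j-1}$ classes.

The other prefixes of $u$ are the words $pat$ with $t$ a prefix of $s$. For these, $t\sim_{n-1}t'$ implies $pat\sim_n pat'$. Indeed, let $v\subword pat$ with $1\leq|v|\leq n$, and write $v=v_1v_2$ with $v_1\subword pa$ as long as possible. Then $v_2\subword t$, and $v_1\neq\epsilon$ because $pa$ contains every letter of $u$. Hence $v_2\subword t'$ and $v\subword pat'$. The converse is symmetric. By induction, these prefixes thus lie in at most $\binom{n-1+j}{j}$ classes. The two bounds add up to $\binom{n+j}{j}$.
\end{proof}

Fix $n$. A position of $u$, carrying the letter $b$ and preceded by the prefix $p$, is \emph{idle} if $pb\sim_n p$, that is, if $\mathcal A_n$ reads it on a self-loop. Write
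\[
u=u_0\,a_1\,u_1\cdots a_\ell\,u_\ell ,
\]
where the letters $a_i$ occupy the positions that are not idle. We call $a_1\cdots a_\ell$ the \emph{$n$-skeleton} of $u$ and let
\[
P_u=\alpha(u_0)^*\,a_1\,\alpha(u_1)^*\cdots a_\ell\,\alpha(u_\ell)^* .
\]
For example, when $n=2$ the idle positions of $u=aa\underline{a}bb\underline{b}a\underline{b}$ are the underlined ones. The skeleton is $aabba$ and $P_u=aa\,a^*\,bb\,b^*\,a\,b^*$.

\begin{lemma}
\label{lem-skeleton}
With this notation:
\begin{enumerate}
\item $\ell<g(n)$;
\item if $z=z_0a_1z_1\cdots a_\ell z_\ell$ with $z_i\in\alpha(u_i)^*$ for all $i$, then $z\sim_n u$, and the idle positions of $z$ are exactly those inside the factors $z_i$.
\end{enumerate}
In particular, $u$ is $\sim_n$-equivalent to its $n$-skeleton, a subword of length less than $g(n)$.
\end{lemma}
\begin{proof}
Along the prefixes of $u$, the set of subwords of length at most $n$ can only grow, and it grows exactly at the $a_i$. So the run of $\mathcal A_n$ on $u$ visits $\ell+1$ distinct states $C_0,\ldots,C_\ell$, and Lemma~\ref{lem-count} gives (1). This run exhibits the transitions $C_{i-1}\xrightarrow{a_i}C_i$ and the loops $C_i\xrightarrow{b}C_i$ for $b\in\alpha(u_i)$. The run on $z$ uses the same transitions and loops, which gives (2).
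\end{proof}

\section{The transfer theorem}
\label{sec-transfer}

\begin{theorem}[Transfer theorem]
\label{thm-transfer}
Let $n\in\Nat$, $N=g(n)$ and $w\sim_N w'$. For every word $u$ there is a word $u'$ such that $(w,u)\approx_n(w',u')$.
\end{theorem}
\begin{proof}
We have $w\sim_n w'$, so we need some $u'\sim_n u$ with $\tau(w',u')=\tau(w,u)$. If one of $w,w',u$ is shorter than $N$, then $u'=u$ works by Lemma~\ref{lem-short}. So assume that all three have length at least $N$. By Lemma~\ref{lem-skeleton}~(1), each of them has an idle position. (Idle positions and skeletons refer to $n$ throughout.) Let $a_1\cdots a_\ell$ be the skeleton of $u$.

\smallskip\noindent\emph{Case $u=w$.} Take $u'=w'$.

\smallskip\noindent\emph{Case $u\ssubword w$.} Take $u'=a_1\cdots a_\ell$. This is a subword of $w$ of length less than $N$, hence a strict subword of $w'$.

\smallskip\noindent\emph{Case $w\ssubword u$.}
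Consider the nondeterministic automaton with states $0,\ldots,\ell$, initial state $0$, loops on state $i$ for the letters of $\alpha(u_i)$, and transitions from $i-1$ to $i$ labelled by $a_i$ and by $\epsilon$. Let $S(z)$ be the set of states it can reach by reading $z$, so that $z\in\down P_u$ iff $S(z)\neq\emptyset$.

Because of the $\epsilon$-transitions, $S(z)$ is a final segment of $\{0,\ldots,\ell\}$. No transition goes backwards, so $S(zb)\subseteq S(z)$ for every letter $b$. The current set therefore changes at most $\ell+1\leq N$ times while $w'$ is read. Keeping only the letters that change it gives a word $z\subword w'$ with $|z|\leq N$ and $S(z)=S(w')$.

Since $w\sim_N w'$, we have $z\subword w\subword u\in P_u$. Thus $S(w')=S(z)\neq\emptyset$, and $w'$ is a subword of some word of $P_u$. As some $\alpha(u_i)$ is nonempty, we can insert one more letter in that word to get $u'\in P_u$ with $w'\ssubword u'$. By Lemma~\ref{lem-skeleton}~(2), $u'\sim_n u$.

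\smallskip\noindent\emph{Case $w\perp u$.}
Suppose that no word of $[u]_n$ is incomparable with $w'$. Then any word of $[u]_n$ of length $|w'|$ is equal to $w'$.

Take any $z\in[u]_n$ that has an idle position, and any such position in $z$. Let $b$ be its letter, and let $p$ and $s$ be the parts of the skeleton of $z$ to its left and to its right. Put $j=|w'|-|ps|$, which is positive since $|ps|<N$. By Lemma~\ref{lem-skeleton}~(2), the word $pb^js$ lies in $[u]_n$, so that
\begin{equation}
\label{eq-stretch}
w'=p\,b^j\,s,\quad\text{and the idle positions of $w'$ are those of the displayed $b^j$.}
\end{equation}
The idle positions of $w'$ depend on $w'$ alone. Hence~\eqref{eq-stretch} determines the triple $(p,b,s)$, which is thus the same for all choices of $z$ and of the idle position. In other words, each such $z$ has skeleton $ps$, and its idle letters are all $b$'s located between $p$ and $s$. That is, $z\in pb^*s$.

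This applies to $z=u$. From~\eqref{eq-stretch} we then get $w\sim_n w'\sim_n u$, so it applies to $z=w$ too. But any two words of $pb^*s$ are comparable, contradicting $w\perp u$.
\end{proof}

The theorem contains polynomial bounds for the three operations studied in~\cite{KS19}.

\begin{corollary}
\label{cor-closures}
If $L$ is $n$-PT, then its upward and downward closures (strict or not) and $I(L)$ are $g(n)$-PT.
\end{corollary}
\begin{proof}
Each of them is $\{w\mid \exists u\in L:\tau(w,u)\in T\}$ for some set $T$ of types. Such a language is closed under $\sim_{g(n)}$ by Theorem~\ref{thm-transfer}.
\end{proof}

\section{Complexity of the two-variable logic}
\label{sec-logic}

The atomic formulae of $\FO^2(A^*,\subword)$ are $s\subword t$, where each of $s,t$ is one of the variables $x,y$ or a constant word. Formulae are built from these with $\neg$, $\land$, $\exists x$ and $\exists y$. Constants are spelled out, so their length counts in the size $|\phi|$. Whatever its free variables, a formula $\phi$ defines the relation $R_\phi=\{(w,u)\mid \phi(w,u)\text{ holds}\}$.

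\begin{theorem}[Karandikar and Schnoebelen~\cite{KS19}]
\label{thm-main}
Let $\phi$ be a formula of $\FO^2(A^*,\subword)$ with quantifier depth $d$ and with constants of length at most $c$.
\begin{enumerate}
\item $R_\phi$ is subword-piecewise-testable, and $h(R_\phi)\leq(2c+2)^{(k+1)^d}$, which is in $2^{2^{O(|\phi|)}}$.
\item DFAs for a normal form of $R_\phi$ can be computed in $3\text{-}\mathsf{EXPTIME}$.
\end{enumerate}
Moreover, as shown by Kuske and Schwarz~\cite{KuS20}, satisfiability and validity are in $2\text{-}\mathsf{EXPSPACE}$.
\end{theorem}
\begin{proof}
Let $n_0=c+1$ and $n_{i+1}=g(n_i)$. From $2n_{i+1}\leq(2n_i)^{k+1}$ we get $n_i\leq(2c+2)^{(k+1)^i}$.

\smallskip\noindent\emph{Height.}
We show by structural induction that $R_\psi$ is closed under $\approx_{n_i}$ for every subformula $\psi$ of depth at most $i$. An atom comparing two variables depends only on their type, and an atom comparing a variable with a constant depends only on the $\sim_{n_0}$-class of the variable, by Lemma~\ref{lem-short}~(2). Atoms without variables and boolean connectives are immediate.

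Now let $\psi=\exists y\,\theta$, the case of $\exists x$ being symmetric. Suppose that $w\sim_{n_i}w'$ and that $\theta(w,u)$ holds. Theorem~\ref{thm-transfer} provides $u'$ with $(w,u)\approx_{n_{i-1}}(w',u')$, and $\theta(w',u')$ holds by induction hypothesis. This completes the induction. Thus $h(R_\phi)\leq n_d$, proving (1).

\smallskip\noindent\emph{Short representatives.}
Lemmas~\ref{lem-skeleton} and~\ref{lem-short}~(2), with the $n_i$-skeleton of $u$ as $\hat u$, give:
\begin{equation}
\label{eq-witness}
\text{if $|w|<n_i$, then for every $u$ there is $\hat u$ with $|\hat u|<n_{i+1}$ and $(w,u)\approx_{n_i}(w,\hat u)$.}
\end{equation}
It follows that every pair $(w,u)$ is $\approx_{n_d}$-equivalent to a \emph{short} pair, meaning a pair of words shorter than $n_{d+3}$. Indeed, let $w'$ be the $n_{d+1}$-skeleton of $w$, so that $|w'|<n_{d+2}$. Theorem~\ref{thm-transfer} gives $u'$ with $(w,u)\approx_{n_d}(w',u')$, and~\eqref{eq-witness} with $i=d+2$ shortens $u'$.

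\smallskip\noindent\emph{Evaluation.}
All subformulae of $\phi$ define relations closed under $\approx_{n_i}$ when $i\geq d$. So, by~\eqref{eq-witness} and its symmetric version, a quantifier evaluated at words shorter than $n_i$ may be restricted to words shorter than $n_{i+1}$. We can thus evaluate $\phi$ on a short pair by exhaustive search, meeting only words shorter than $M=n_{2d+3}$. This takes space $O(|\phi|M)$ and time $2^{O(|\phi|M)}$, where $M$ is in $2^{2^{O(|\phi|)}}$. Trying all short pairs decides satisfiability and validity in doubly exponential space.

\smallskip\noindent\emph{Automata.}
Let $n=n_d$. Every $\sim_n$-class contains a word shorter than $n_{d+1}$, and $\sim_n$ can be tested by listing all words of length at most $n$. Hence $\mathcal A_n$ can be built in time $2^{O(M)}$. Making one of its states accepting gives a DFA for the corresponding class. Since $R_\phi$ is closed under $\approx_n$, the unions in~\eqref{eq-nf} may be restricted to short pairs. We therefore enumerate the $2^{O(M)}$ short pairs $(w,u)$ and, whenever $\phi(w,u)$ holds, add to $R_{\tau(w,u)}$ the product $[w]_n\times[u]_n$, given by two DFAs. The total time is $2^{O(|\phi|M)}$, which proves (2).
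\end{proof}

Conversely, types and $\sim_n$-classes are definable without quantifiers. We thus also recover from~\cite{KS19} that the logic defines exactly the subword-piecewise-testable relations, and that it has effective quantifier elimination.

\section{Concluding remarks}
\label{sec-concl}

The proof needs only one quantitative fact about Simon's congruence: on any word, $\mathcal A_n$ changes state polynomially many times. For fixed $k$, the bound $g(n)\sim n^k/k!$ in Corollary~\ref{cor-closures} has the same degree as the bounds of~\cite{KS19}. Those are derived from the finer estimate $(n/k+2)^k$ of the small-subword theorem, and in general have smaller leading coefficients. We have not reproved these intermediate estimates, since the difference does not affect Theorem~\ref{thm-main}.

It would be interesting to see whether idle positions give an equally short treatment of the counting quantifiers of~\cite{KuS20}.

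\end{document}
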